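\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}

\title{Greedy Ball Growing for Light and Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two greedy spanner algorithms by following the growth of balls as they run, an approach due to Popova and Tzalik.

Our first main result determines the worst-case lightness of spanners with stretch $3(1+\eps)$. It is $\Theta(\min\{\eps^{-1}n^{1/2},\,n^{3/4}\})$ for every $0\le\eps<1/3$. Thus the factor $\eps^{-1}$ in the bound $O(\eps^{-1}n^{1/k})$ of Le and Solomon is optimal for $k=2$, which settles this case of a problem of Bodwin and Flics. For every $k$, the greedy spanner of stretch exactly $2k-1$ has lightness $O(k^2n^{(k+1)/k^2})$.

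Our second main result improves the additive error of spanners at every size from linear up to $n^{4/3}$. With $O(n^{1+\delta})$ edges we achieve error $n^{\frac25(1-3\delta)+\eps}$, and for $\delta\ge 2/15$ we achieve error $n^{\frac13-\delta+\eps}$. At linear size this gives $n^{2/5+\eps}$, improving the bound $n^{0.403}$ of Tan and Zhang. At size $n^{17/15}$ the exponent of the error drops from $0.28$ to $0.2$. These additive bounds do not meet the known lower bounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a connected undirected graph on $n$ vertices. A subgraph $H$ is a \emph{$t$-spanner} if $\dist_H(u,v)\le t\cdot\dist_G(u,v)$ for all $u,v$. The greedy algorithm of Alth\"ofer et al.~\cite{ADDJS} scans the edges by nondecreasing weight and keeps an edge $e$ when the current distance between its ends exceeds $t\cdot w(e)$. For $t=2k-1$ it keeps $O(n^{1+1/k})$ edges, by a girth argument. Popova and Tzalik~\cite{PT} recently showed how to analyze greedy algorithms when girth alone does not suffice. They charge each step either to the growth of a ball, or to many vertex pairs whose distance falls below a threshold. We apply these two charges to two older problems, which their paper does not treat.

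The first problem concerns the total weight of a spanner.

\begin{definition}[Lightness]
The \emph{lightness} of a subgraph $H$ of a weighted graph $G$ is $w(H)/w(T)$, where $T$ is a minimum spanning tree of $G$.
\end{definition}

A line of work that includes \cite{CDNS,CW} led to the theorem of Le and Solomon~\cite{LS} that stretch $(2k-1)(1+\eps)$ is possible with lightness $O(\eps^{-1}n^{1/k})$; see also \cite{Bod}. Under the girth conjecture the factor $n^{1/k}$ is necessary, so what remains is the dependence on $\eps$. Bodwin and Flics~\cite{BF} showed that some dependence is unavoidable. They proved a lower bound of $\Omega(\eps^{-1/k}n^{1/k})$ at the single value $\eps=\Theta(n^{-1/(2k-1)})$, assuming the girth conjecture for $k-1$, and left the true dependence open. For stretch exactly $3$, the best bounds we know of are their $\Omega(n^{2/3})$ and the bound $O(n)$ of \cite{ADDJS}. Our first main result closes the gap for $k=2$, unconditionally and for the whole range of $\eps$.

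\begin{theorem}\label{thm:light}
Let $k\ge2$ be an integer.
\begin{enumerate}
\item \textbf{Upper bound.} For $0\le\eps\le1$, the greedy $(2k-1)(1+\eps)$-spanner has lightness
\[O\bigl(\min\{k\,\eps^{-1}n^{1/k},\;k^2\,n^{(k+1)/k^2}\}\bigr).\]
\item \textbf{Lower bound.} For $0\le\eps<1/3$ and all $n\ge2$, there is an $n$-vertex graph in which every $3(1+\eps)$-spanner has lightness $\Omega(\min\{\eps^{-1}n^{1/2},\,n^{3/4}\})$.
\end{enumerate}
In particular, the optimal lightness of $3$-spanners is $\Theta(n^{3/4})$.
\end{theorem}

The first term of the upper bound is known from \cite{LS}, without the factor $k$. We include it because one short lemma gives both terms. The second term improves on the bound $O_k(n^{1/(k-1)})$ that \cite{LS} implies for stretch exactly $2k-1$.

The second problem concerns unweighted graphs.

\begin{definition}[Additive spanner]
A subgraph $H\subseteq G$ has \emph{additive error} $\beta$ if $\dist_H(u,v)\le\dist_G(u,v)+\beta$ for all $u,v$.
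\end{definition}

Error $6$ is possible with $O(n^{4/3})$ edges \cite{BKMP}, while polynomially fewer edges force polynomial error \cite{AB}. It is a long-standing problem to find the best error for $O(n^{1+\delta})$ edges when $0\le\delta<1/3$. Pettie~\cite{Pet} obtained the exponent $9/16$ at linear size, and Chechik~\cite{Che} obtained $(1-3\delta)/2$ for $\delta\ge3/17$. Bodwin and Vassilevska Williams~\cite{BV} improved both, to
\[
\min\Bigl\{\tfrac37-\delta,\ \max\bigl\{\tfrac37(1-3\delta),\ \tfrac35(1-4\delta)\bigr\}\Bigr\}+o(1).
\]
Tan and Zhang~\cite{TZ} then reached $0.403$ at linear size. Our second main result is polynomially better than these bounds for every $\delta\in[0,1/3)$; see Table~\ref{tab:compare}.

\begin{theorem}\label{thm:additive}
Let $\rho:[0,\frac13]\to\mathbb R$ be the piecewise linear function through the points
\[
(0,\tfrac25),\quad(\tfrac2{41},\tfrac{14}{41}),\quad(\tfrac4{47},\tfrac{13}{47}),\quad(\tfrac2{19},\tfrac5{19}),\quad(\tfrac2{15},\tfrac15),\quad(\tfrac13,0).
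\]
For fixed $\delta\in[0,\frac13]$ and $\eps>0$, every unweighted $n$-vertex graph has a subgraph with $O(n^{1+\delta})$ edges and additive error $O(n^{\rho(\delta)+\eps})$. In particular, $\rho(\delta)\le\frac25(1-3\delta)$ for all $\delta$, and $\rho(\delta)=\frac13-\delta$ for $\delta\ge\frac2{15}$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
$\delta$ & $0$ & $1/10$ & $2/15$ & $1/5$ & $1/4$\\
\midrule
\cite{BV} & $0.429$ & $0.329$ & $0.280$ & $0.171$ & $0.107$\\
\cite{TZ} & $0.403$ & & & &\\
\textbf{new} & $0.400$ & $0.267$ & $0.200$ & $0.133$ & $0.083$\\
\bottomrule
\end{tabular}
\caption{Exponent of the additive error for spanners with $O(n^{1+\delta})$ edges.}\label{tab:compare}
\end{table}

Theorem~\ref{thm:additive} does not settle the additive problem. At linear size, the best published lower bound we know of is $\Omega(n^{3/17})$ \cite{BHVWX}.

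Along the way we extend to arbitrary sets of pairs the error bound $|S|^{3/2}n^{\eps}$ that \cite{TZ} proved for pairs in $S\times S$.

\begin{proposition}\label{prop:pairs}
For fixed $\eps>0$ and any $p$ vertex pairs of an unweighted graph, some subgraph with $O(n)$ edges has additive error $O(p^{3/4}n^{\eps})$ on these pairs.
\end{proposition}

\subsection{Technical Overview}

\paragraph{Growing Many Balls with One Edge.}
The neighborhood exchange lemma of \cite{PT} says that an edge between distant vertices hands a ball of one endpoint to a ball of the other, and that all the vertices handed over are new. We place markers along a tour of the minimum spanning tree, a device that goes back to \cite{CDNS}, and let the radii scale with the weight of the current edge. An edge then enlarges the balls of a number of markers proportional to its weight. Balls never shrink, so all weight scales share one budget. For stretch exactly $2k-1$ there is no room to move from an endpoint to a nearby marker. We make room by using one level of balls fewer, and we pay for this by spacing the markers further apart.

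The lower bound needs a graph that is extremal for both spacings at once. It must have no $4$-cycle, and it must remain simple when groups of $n^{1/4}$ vertices are contracted. Bodwin and Flics~\cite{BF} obtain such groups by splitting vertices at random. We use instead an algebraic split of the complete bipartite graph, of the kind found by Axenovich and Martin~\cite{AM}.

\paragraph{Buying Paths Approximately.}
For additive error about $r$, we follow \cite{BV}: cover the graph by clusters of radius about $r$, and preserve the short paths through small clusters exactly. We cut shortest paths into \emph{links} of length about $r$ and run a greedy algorithm on a collection of paths, buying the links of each path whose error is too large. As in \cite{PT}, and in the path-buying method \cite{BKMP} behind it, every purchase moves many pairs across a distance threshold. If the path begins and ends with $m$ well-served links in large clusters, of size at least $\tau$, this limits the purchases in any cluster to about $n/(m\tau)$. Prefixes and suffixes are used in a similar way in \cite{Che,Kav,BV}.

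The new ingredient is that a purchased link need not be preserved exactly. We work in rounds of geometrically increasing $m$, as Woodruff~\cite{Woo} does for constant error. In round $m$, each link may have error $r/m$. So the rounds that buy many links are precisely the rounds that tolerate a large error, and we serve their links by running the same greedy algorithm at scale $r/m$. Recursion inside clusters appears in \cite{TZ,Hop}; here its accuracy is matched to the number of purchases in each round.

At linear size $\tau=r^{4/3}$, and a large cluster can preserve $r^{2/3}$ links exactly. A larger number $p=n/(m\tau)$ of links can be served with error $p^{3/4}$, which must be at most $r/m$. The worst case is $p=r^{2/3}$ and $m=r^{1/2}$, and it gives $n=r^{5/2}$.

\subsection{Organization of the Paper}
Section~\ref{sec:light} proves Theorem~\ref{thm:light}. Section~\ref{sec:clusters} sets up clusters and links, and Section~\ref{sec:greedy} analyzes the greedy algorithm for paths. Section~\ref{sec:additive} proves Proposition~\ref{prop:pairs} and Theorem~\ref{thm:additive}.

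\subsection{Notations}
We write $\dist$ for $\dist_G$, and $B(v,r)$ for the set of vertices at distance at most $r$ from $v$ in $G$. The \emph{error} of a pair in a graph $H$ on the same vertex set is $\err_H(u,v)=\dist_H(u,v)-\dist(u,v)$. For every pair we fix a shortest path $P(u,v)$, with ties broken by an infinitesimal perturbation of the edge lengths. Any two of these \emph{canonical} paths are disjoint or intersect in a subpath.

\section{Lightness of the Greedy Spanner}\label{sec:light}

Let $H$ be the greedy $t$-spanner of a weighted graph. We use two facts from \cite{ADDJS}. First, $H$ contains a minimum spanning tree $T$. Second, every cycle of $H$ weighs more than $t+1$ times its heaviest edge. Hence
\begin{equation}\label{eq:far}
\dist_{H-e}(u,v)>t\cdot w(e)\qquad\text{for every }e=\{u,v\}\in E(H),
\end{equation}
and $H$ has $O(n^{1+1/k})$ edges when $t\ge2k-1$. Scale the weights so that $w(T)=n$. By \eqref{eq:far}, every edge of $H-T$ has weight at most $n$.

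\begin{lemma}[Exchange along the tree]\label{lem:exchange}
Let $j\ge1$ be an integer, $0<\gamma\le1$ and $1\le W\le n$. If $t\ge2j-1+4j\gamma$, then the edges of $H-T$ of weight at least $W/\gamma$ have total weight $O\bigl(j\gamma^{-1}n\,(n/W)^{1/j}\bigr)$.
\end{lemma}

\begin{proof}
Place $N=\lceil2n/W\rceil$ equally spaced \emph{markers} on an Euler tour of $T$, subdividing edges where needed. Markers at the same point are counted separately. Consecutive markers are at most $W$ apart along the tour.

Process the edges in question by nondecreasing weight. Let $e=\{u,v\}$ be the current edge, $w=w(e)$ and $L=(1+2\gamma)w$. Let $H_e$ consist of $T$ and the edges already processed. For a marker $x$, let $B_i(x)$ be the set of markers within distance $iL$ of $x$ in $H_e$. The \emph{level} of $x$ is the largest $\ell\le j$ such that $|B_i(x)|\ge N^{i/j}$ for all $0\le i\le\ell$. Neither $H_e$ nor $L$ decreases over time, so the sets $B_i(x)$ only grow.

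Let $S_u$ and $S_v$ be the sets of markers within distance $\gamma w$ of $u$ and of $v$ in $T$. Since $W\le\gamma w\le n$, each has at least $\gamma w/(2W)$ elements. Let $z$ be a marker of maximum level in $S_u\cup S_v$, and assume by symmetry that $z\in S_v$. Take any $x\in S_u$, and let $\ell$ be its level. By \eqref{eq:far},
\[
\dist_{H_e}(x,z)>(t-2\gamma)w\ge(2j-1)L .
\]
Thus $z\notin B_j(x)$, so $\ell<j$ and $|B_{\ell+1}(x)|<N^{(\ell+1)/j}$. The same inequality shows that $B_\ell(z)$ and $B_{\ell+1}(x)$ are disjoint. Once $e$ is added, $x$ and $z$ are within distance $L$, so $B_{\ell+1}(x)$ absorbs $B_\ell(z)$. It gains at least $N^{\ell/j}$ markers, because the level of $z$ is at least $\ell$.

For a fixed pair $(x,\ell)$ this happens at most $\lceil N^{1/j}\rceil$ times. Therefore $\sum_e\gamma w(e)/(2W)\le 2jN^{1+1/j}$. The lemma follows from $N\le3n/W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}(1)]
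The edges of weight below $W/\gamma$ contribute $O(W\gamma^{-1}n^{1/k})$ to the lightness, since $H$ has $O(n^{1+1/k})$ edges. We bound the remaining edges of $H-T$ by Lemma~\ref{lem:exchange}.

If $\eps>0$, take $j=k$, $\gamma=\eps/4$ and $W=1$. Then $2j-1+4j\gamma=2k-1+k\eps\le t$, and the lightness is $O(k\eps^{-1}n^{1/k})$.

For any $\eps\ge0$, take $j=k-1$, $\gamma=1/(2j)$ and $W=n^{1/k^2}$. Then $2j-1+4j\gamma=2k-1\le t$. Both $Wn^{1/k}$ and $(n/W)^{1/(k-1)}$ equal $n^{(k+1)/k^2}$, so the lightness is $O(k^2n^{(k+1)/k^2})$.
\end{proof}

\paragraph{A Matching Lower Bound.}
We now build a graph on which this analysis is tight for $k=2$.

\begin{proof}[Proof of Theorem~\ref{thm:light}(2)]
We may assume that $n$ is large. Choose a prime $p=\Theta(n^{1/4})$ with $2p^4+1\le n$. Let $W$ be the largest integer with $W\le p$ and $3\eps W<1$, so that $W=\Theta(\min\{p,\eps^{-1}\})$. Let $\mathbb F$ be the field with $p^2$ elements, and write $\mathbb F=U\oplus U'$ for additive subgroups $U,U'$ of size $p$.

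Take $p^4$ \emph{points} $(x,y)\in\mathbb F^2$ and $p^4$ \emph{lines} $[a,b]\in\mathbb F^2$. Join $(x,y)$ to $[a,b]$ by an \emph{incidence edge} of weight $1$ when $y+b=ax$. There are $p^6$ incidence edges. They form no $4$-cycle, since a common neighbor of two distinct points must satisfy $y-y'=a(x-x')$, which determines it.

A \emph{block} is a set of points $\{x\}\times(y_0+U)$ or a set of lines $\{a\}\times(b_0+U')$. Since $\mathbb F=U\oplus U'$, exactly one incidence edge joins any block of points to any block of lines. Split each block into $\lceil p/W\rceil$ \emph{groups} of size at most $W$, giving at most $4p^4/W$ groups. Span each group by a star whose edges have weight $1/W$. Join the center of each star to a new root by an edge of weight $2$. Finally, attach leaves to the root, with total weight at most $1$, until there are $n$ vertices. The minimum spanning tree has weight at most $11p^4/W$.

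Consider an incidence edge $e$ and another path between its ends. If the path visits the root, it has length at least $4$. Otherwise it uses an odd number of incidence edges. That number is not $1$, as no other edge joins the same two blocks. If it is $3$, the path also uses a star edge, as the incidence edges form no $4$-cycle. In all cases the length is at least $3+1/W>3(1+\eps)$. So every $3(1+\eps)$-spanner contains all incidence edges, and its lightness is at least $p^2W/11$.
\end{proof}

\section{Clusters and Links}\label{sec:clusters}

From now on $G$ is unweighted. Fix $\eps>0$ with $1/\eps$ an integer, assume that $n$ is large in terms of $\eps$, and put
\[
K=\lceil n^\eps\rceil,\qquad a=11^{1/\eps},\qquad\lambda=\lceil2\log_2n\rceil .
\]
We write $X\lesssim Y$ if $X\le C_\eps K^cY$, where $C_\eps$ depends only on $\eps$ and $c$ is an absolute constant. Fix also a real \emph{density} $d>0$; values $d<1$ will give linear size. A subgraph is \emph{cheap} if it has at most $O_\eps(n)+X$ edges, where $X\lesssim\max\{d,\sqrt d\}\,n$. A union of $O_\eps(1)$ cheap subgraphs is cheap.

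Let $H_0$ be the greedy $\lambda$-spanner of $G$, which has $O(n)$ edges. An \emph{overlay} is a weighted graph on $V(G)$ that contains $H_0$ and in which every edge $\{u,v\}$ has weight at least $\dist(u,v)$. The triangle inequality gives the following.

\begin{observation}\label{obs:err}
In any overlay $H$:
\begin{enumerate}
\item[(a)] $0\le\err_H(u,v)\le\lambda\,\dist(u,v)$;
\item[(b)] $\err_H(u,v)\le\err_H(u,z)+\err_H(z,v)$ if $z$ lies on a shortest $u$--$v$ path of $G$;
\item[(c)] $\err_H(u',v)\le\err_H(u,v)+2\lambda\,\dist(u,u')$.
\end{enumerate}
\end{observation}

The objects below are defined for a real \emph{scale} $r\ge1$. We start with a version of the ball cover of \cite{BV}.

\begin{lemma}[Clusters]\label{lem:cover}
There is a set of \emph{centers} $c$, with radii $r\le r_c\le ar$, such that:
\begin{enumerate}
\item the \emph{cores} $A_c=B(c,r_c)$ are pairwise disjoint;
\item each \emph{hull} $O_c=B(c,11r_c)$ satisfies $|O_c|\le K|A_c|$, and hence $\sum_c|O_c|\le Kn$;
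\item every vertex $v$ has a center $c(v)$ with $\dist(v,c(v))\le2r_{c(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_v$ be the first of $r,11r,11^2r,\dots$ with $|B(v,11r_v)|\le K|B(v,r_v)|$. Since $K^{1/\eps}\ge n$, we have $r_v\le ar$. Scan the vertices by nonincreasing $r_v$, and make $v$ a center if $B(v,r_v)$ misses all earlier cores. Otherwise $B(v,r_v)$ meets a core $A_c$ with $r_c\ge r_v$, and we set $c(v)=c$.
\end{proof}

Sample each vertex with probability $\min\{1,3\ln n/r\}$. By a union bound and the Chernoff bound, some outcome $Z$ meets every canonical path with $\lceil r\rceil$ vertices and has $|Z\cap O_c|=O(\log n)(1+|O_c|/r)$ for all $c$. Fix such a set $Z$.

\begin{definition}[Links and chains]
A \emph{link} is an ordered pair $(z,z')$ of vertices of $Z$ with $r\le\dist(z,z')\le3r$. Its \emph{home} is $c(z)$. A \emph{chain} is a sequence $Q=(z_0,\dots,z_t)$, lying in this order on a shortest path, whose consecutive pairs are links. We put $\err_H(Q)=\err_H(z_0,z_t)$. A \emph{subchain} is a contiguous subsequence.
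\end{definition}

\begin{observation}\label{obs:links}
\leavevmode
\begin{enumerate}
\item[(a)] The canonical path of a link with home $c$ lies in $B(c,5r_c)$. At most $O(\log^2n)(|O_c|/r)^2$ links have home $c$.
\item[(b)] At most $5a$ links of a chain have the same home.
\item[(c)] If $\dist(u,v)>3r$, there is a chain $Q(u,v)$ on $P(u,v)$ such that $\err_H(u,v)\le\err_H(Q(u,v))+4\lambda r$ in every overlay $H$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), the path is within $2r_c+3r$ of $c$. If $c$ is home to any link, then $|O_c|\ge r$, and the count follows from the choice of $Z$. For (b), the first vertices of these links are within $4ar$ of each other, and they are at least $r$ apart on a shortest path. For (c), pick $z_0\in Z$ among the first $\lceil r\rceil$ vertices of $P(u,v)$. While $\dist(z_i,v)>3r$, pick $z_{i+1}\in Z$ between $\lceil r\rceil$ and $2\lceil r\rceil-1$ steps further along. The two leftover pieces have total length at most $4r$.
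\end{proof}

\subsection{Preserving Links Exactly}

We use two published bounds on distance preservers.

\begin{theorem}[\cite{CE,BV}]\label{thm:preserver}
Given $p$ pairs in an unweighted undirected graph on $Y$ vertices, their distances are preserved exactly by a subgraph with $O(Y+\sqrt Y\,p)$ edges \cite{CE}, and by a subgraph with $O(Y^{2/3}p^{2/3}+Yp^{1/3})$ edges \cite{BV}.
\end{theorem}

Define
\[
\varphi(Y)=\max\bigl\{d\sqrt Y,\ \min\{d^{3/2}\sqrt Y,\,d^3\}\bigr\},\qquad
\kappa(r)=\max\bigl\{d^{4/3}r^{2/3},\ \min\{d^2r^{2/3},\,d^3\}\bigr\},
\]
and $\tau(r)=r\sqrt{\kappa(r)}$. When $d\ge1$, Theorem~\ref{thm:preserver} preserves $\varphi(Y)$ pairs with $O(dY)$ edges. In that case $\kappa(r)$ equals $d^2r^{2/3}$ for $r\le d^{3/2}$, equals $d^3$ for $d^{3/2}\le r\le d^{5/2}$, and equals $d^{4/3}r^{2/3}$ for $r\ge d^{5/2}$. When $d<1$ we always have $\kappa(r)=d^{4/3}r^{2/3}$. In each case, substitution gives
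\begin{equation}\label{eq:balance}
\varphi(\tau(r))=\kappa(r)=(\tau(r)/r)^2 .
\end{equation}

\begin{definition}[Small and large]
A center $c$ is \emph{small} if $|O_c|\le\tau(r)$, and \emph{large} otherwise. A link is small or large according to its home. A large link with home $c$ has \emph{mass} $|O_c|$, and a small link has mass $0$. The mass of a chain, or of a set of links, is the sum of the masses of its links.
\end{definition}

\begin{lemma}[Exact links]\label{lem:exact}
Let $\mathcal L$ be a set of large links of mass $\lesssim n\,\kappa(r)$. Some cheap subgraph has error $0$ on all links of $\mathcal L$ and on all small links.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(r)$ and $\tau=\tau(r)$. Let $p_c$ be the number of links with home $c$ that we must preserve. By Observation~\ref{obs:links}(a), their distances in $G[O_c]$ are the same as in $G$.

\emph{Case $d\ge1$.} Splitting the links into batches, we preserve those with home $c$ using $O(d|O_c|(1+p_c/\varphi(|O_c|)))$ edges. If $c$ is small, then $p_c\lesssim(|O_c|/r)^2\le\varphi(|O_c|)$, by \eqref{eq:balance} and because $\varphi(Y)/Y^2$ decreases. If $c$ is large, then $\varphi(|O_c|)\ge\kappa$. The total is $\lesssim d\sum_c|O_c|+d\cdot\mathrm{mass}(\mathcal L)/\kappa\lesssim dn$.

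\emph{Case $d<1$.} Here $\kappa=d\sqrt\tau$. Put $q=\sqrt{d\tau}$, so that $\kappa\le q\le\sqrt\tau$. If $c$ is large and $p_c>q$, the first bound of Theorem~\ref{thm:preserver} gives a preserver with $O(|O_c|+\sqrt{|O_c|}\,p_c)=O(|O_c|p_c/q)$ edges. These preservers have $\lesssim n\kappa/q=\sqrt d\,n$ edges in total.

For all other centers we take the canonical paths of their links. Each such center satisfies
\[
p_c\lesssim q\cdot\min\{1,|O_c|/\tau\},
\]
since a small center has $p_c\lesssim\kappa(|O_c|/\tau)^2$. Let $b$ be the number of intersecting pairs among these paths. If paths with homes $c,c'$ intersect and $r_{c'}\le r_c$, then $\dist(c,c')\le10r_c$, so $A_{c'}\subseteq O_c$. As cores are disjoint,
\[
b\le\sum_cp_c\sum_{c':A_{c'}\subseteq O_c}p_{c'}\lesssim\sum_cq\cdot\frac{qK|O_c|}{\tau}\lesssim dn .
\]
It remains to see that the union of the paths has at most $n+b$ edges; this is the branching argument of \cite{CE}. Orient the paths and add them one at a time. In total, at most $n$ new edges have a tail that lies on no earlier path. If the tail of a new edge of $P$ lies on an earlier path $P'$, then it is the last vertex of the subpath $P\cap P'$. So each intersecting pair accounts for at most one such edge.
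\end{proof}

\section{Analysis of the Greedy Algorithm for Chains}\label{sec:greedy}

Fix a scale $r$. A \emph{request} is a chain $Q$ divided into three consecutive subchains $Q^-,Q^\circ,Q^+$. We call $Q^-$ and $Q^+$ its \emph{flanks}. For a chain $Q$, let $A(Q)$ be the union of the cores of the homes of its links. Every vertex of $A(Q)$ is within $3ar$ of a vertex of $Q$, and Observation~\ref{obs:links}(b) gives
\begin{equation}\label{eq:volume}
|A(Q)|\ge\mathrm{mass}(Q)/(5aK).
\end{equation}

\begin{algorithm}[ht]
\caption{\textsc{Greedy for Chains}$(H,\text{requests},\beta,\eta)$}\label{alg:greedy}
\ForEach{request $Q$}{
  \If{$\err_H(Q)>14\beta$}{
    \emph{buy} each large link $(z,z')$ of $Q^\circ$: add to $H$ an edge $\{z,z'\}$ of weight $\dist(z,z')+\eta$\;
  }
}
\Return{$H$}\;
\end{algorithm}

\begin{lemma}[Few purchases per cluster]\label{lem:greedy}
Let $H$ be an overlay with error $0$ on all small links. Let $\beta\ge6\lambda ar$, $\eta\ge0$, $M>0$ and $U\subseteq V(G)$. Suppose that every request satisfies:
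\begin{enumerate}
\item[(i)] every subchain of a flank has error at most $\beta$ in $H$;
\item[(ii)] both flanks have mass at least $M$, and $A(Q^-)\cup A(Q^+)\subseteq U$;
\item[(iii)] $\eta$ times the number of large links of $Q^\circ$ is at most $\beta$.
\end{enumerate}
Then every request has error at most $14\beta$ in the output of Algorithm~\ref{alg:greedy}, and every center is home to $\lesssim|U|/M$ purchased links.
\end{lemma}

\begin{proof}
Errors never increase. After the links of $Q^\circ$ are bought, every subchain of $Q^\circ$ has error at most $\beta$ by (iii), so $\err_H(Q)\le3\beta$. This proves the first claim.

Fix a center $c$, and call $x\in U$ \emph{served} if $\err_H(x,c)\le4\beta$. Consider a step that buys links of a request $Q$, one of which has home $c$. Let $z$ be the first vertex of that link, so that $\dist(z,c)\le2ar$. For $x\in A(Q^-)$, let $z_x$ be a vertex of $Q^-$ within $3ar$ of $x$, and define $z_x$ likewise for $x\in A(Q^+)$. By Observation~\ref{obs:err}(c) and the bound on $\beta$, at all times
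\begin{equation}\label{eq:shift}
|\err_H(x,c)-\err_H(z_x,z)|\le2\beta .
\end{equation}

After the step, $\err_H(z_x,z)\le2\beta$ by (i) and (iii). So every vertex of $A(Q^-)\cup A(Q^+)$ is served.

Suppose that, before the step, some $x\in A(Q^-)$ and some $x'\in A(Q^+)$ were both served. Cut $Q$ at $z_x$, $z$ and $z_{x'}$. By (i), \eqref{eq:shift} and Observation~\ref{obs:err}(b),
\[
\err_H(Q)\le\beta+6\beta+6\beta+\beta=14\beta,
\]
and nothing would have been bought. Hence one of $A(Q^-),A(Q^+)$ had no served vertex.

By \eqref{eq:volume}, the step serves at least $M/(5aK)$ new vertices of $U$. A served vertex stays served, so there are at most $5aK|U|/M$ such steps. Each of them buys at most $5a$ links with home $c$.
\end{proof}

The purchased edges need not belong to $G$. To turn the output into a subgraph, it suffices to replace them by any subgraph of $G$ with error at most $\eta$ on the purchased links. This increases no distance.

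\section{Improved Additive Spanners}\label{sec:additive}

\subsection{Pairwise Spanners}

The first use of Lemma~\ref{lem:greedy} serves $\kappa(s)^2$ pairs with error about $s$. We state it for many local families of pairs at once, as the recursion requires.

\begin{lemma}\label{lem:pairwise}
Let $s\ge1$, and let $\mathcal P_1,\mathcal P_2,\dots$ be sets of pairs with $|\mathcal P_i|\lesssim\kappa(s)^2$. Suppose that $U_i$ contains every vertex within distance $3as$ of $P(u,v)$ for all $(u,v)\in\mathcal P_i$, and that $\sum_i|U_i|\lesssim n$. Then some cheap subgraph has error at most $100\lambda as$ on all these pairs.
\end{lemma}

\begin{proof}
Work at scale $s$, with $\kappa=\kappa(s)$, $\beta=6\lambda as$ and $\eta=0$. Start from the overlay that consists of $H_0$ and an edge of exact weight for each small link. Pairs at distance at most $3s$ already have the required error. We treat the other pairs of each nonempty $\mathcal P_i$ in turn, with $M=|U_i|/\kappa$.

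For each pair, take the longest prefix and the longest suffix of $Q(u,v)$ that have mass less than $M$, and buy their large links. Over all pairs of $\mathcal P_i$, these links have mass at most $2M|\mathcal P_i|\lesssim|U_i|\kappa$. If at most two links of the chain lie outside the prefix and the suffix, the chain now has error at most $6\lambda s$.

Otherwise, form a request whose flanks are the prefix and the suffix, each extended by one more link. Both flanks have mass at least $M$. Each has at most one link of positive error, and that error is at most $3\lambda s\le\beta$. So Lemma~\ref{lem:greedy} applies with $U=U_i$. Algorithm~\ref{alg:greedy} brings the error of every request down to $14\beta$, and buys $\lesssim\kappa$ links per center. The cores of the centers involved lie in $U_i$, so their hulls have total size at most $K|U_i|$. These purchases also have mass $\lesssim|U_i|\kappa$.

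Summing over $i$, all purchases have mass $\lesssim n\kappa$. Lemma~\ref{lem:exact} replaces them, and the small links, by a cheap subgraph. By Observation~\ref{obs:links}(c), each pair has error at most $14\beta+4\lambda s\le100\lambda as$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Apply Lemma~\ref{lem:pairwise} to one family, with $U_1=V(G)$, $d<1$ and $s=p^{3/4}/d^2$, so that $\kappa(s)^2=p$. The size is $O_\eps(n+\sqrt d\,K^cn)$ for an absolute constant $c\ge1$. With $d=n^{-2c\eps}$, the size is $O_\eps(n)$ and the error is $O_\eps(p^{3/4}n^{O(\eps)})$. Rescale $\eps$.
\end{proof}

\subsection{All Pairs}

\begin{theorem}\label{thm:master}
Let $r\ge1$ and $0<\mu\le\kappa(r)$. Suppose that
\begin{equation}\label{eq:condition}
n\le\mu\,r^2\sqrt{\kappa(r)}\qquad\text{and}\qquad\mu s\le\kappa(s)^2\quad\text{for all }s\ge\kappa(r)/\mu .
\end{equation}
Then $G$ has a cheap subgraph with additive error $\lesssim r$.
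\end{theorem}

\begin{proof}
Work at scale $r$, and let $\mathcal Q$ be the set of all subchains of the chains $Q(u,v)$. Put $\beta_j=14^{j-1}\cdot100\lambda aKr$. We build cheap subgraphs $H_0\subseteq H_1\subseteq\dots\subseteq H_{1/\eps}$ with the following invariant for $j\ge1$:
\begin{quote}
every chain of $\mathcal Q$ with at most $K^j$ large links has error at most $\beta_j$ in $H_j$.
\end{quote}
Let $H_1$ be the union of $H_0$ and the subgraph of Lemma~\ref{lem:exact} for $\mathcal L=\emptyset$. Small links have error $0$ and large links have error at most $3\lambda r$, so the invariant holds for $j=1$.

Given $H_j$, put $m=K^j$ and $s=r/m$. A chain of $\mathcal Q$ with at most $2m$ large links splits into two chains covered by the invariant, so its error is at most $2\beta_j$. Each chain with more than $2m$ and at most $Km$ large links becomes a request. Its flanks are the shortest prefix and the shortest suffix with $m$ large links. Run Algorithm~\ref{alg:greedy} on $H_j$ with $\beta=\beta_j$ and
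\[
\eta=\begin{cases}0&\text{if }\mu s\le\kappa(r),\\100\lambda as&\text{otherwise.}\end{cases}
\]
We apply Lemma~\ref{lem:greedy} with $U=V(G)$ and $M=m\,\tau(r)$. Condition (i) is the invariant, (ii) holds by the choice of the flanks, and (iii) holds because $Km\eta\le\beta_1$. So all requests end with error at most $14\beta_j=\beta_{j+1}$. By \eqref{eq:condition}, the number of purchased links with any given home is
\[
\lesssim\frac{n}{m\,\tau(r)}\le\frac{\mu r}{m}=\mu s .
\]
It remains to serve the purchased links by a cheap subgraph with error at most $\eta$ on each.

\emph{Case $\mu s\le\kappa(r)$.} The purchases have mass $\lesssim\kappa(r)\sum_c|O_c|\lesssim n\,\kappa(r)$, so Lemma~\ref{lem:exact} preserves them exactly.

\emph{Case $\mu s>\kappa(r)$.} Now $s>\kappa(r)/\mu\ge1$, so $\mu s\le\kappa(s)^2$ by \eqref{eq:condition}. Let $\mathcal P_c$ be the set of purchased links with home $c$, and let $U_c=O_c$. The canonical paths of these links lie in $B(c,5r_c)$, and $3as\le3ar/K\le r_c$ because $n$ is large. So the hypotheses of Lemma~\ref{lem:pairwise} hold, and it serves every purchased link with error at most $\eta$.

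Adding the resulting subgraph to $H_j$ gives $H_{j+1}$. Each round adds one cheap subgraph, and the exponent of $K$ in its size bound does not depend on $j$. Finally $K^{1/\eps}\ge n$, so the invariant for $j=1/\eps$ covers all of $\mathcal Q$. By Observations~\ref{obs:err}(a) and~\ref{obs:links}(c), every pair has error at most $\beta_{1/\eps}+4\lambda r\lesssim r$.
\end{proof}

\subsection*{Choice of Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
We give two choices of $\mu\le\kappa(r)$ that satisfy the second condition in \eqref{eq:condition}.

First, let $d\ge1$. On the three ranges in the definition of $\kappa$, the ratio $\kappa(s)^2/s$ equals $d^4s^{1/3}$, $d^6/s$ and $d^{8/3}s^{1/3}$. It is therefore at least $d^{7/2}$ for all $s\ge1$, and $\mu=\min\{\kappa(r),d^{7/2}\}$ is valid.

Second, let $d<1$ or $r\ge d^7$. Then $\kappa(r)\ge d^{8/3}$, so $\mu=d^2\kappa(r)^{1/4}$ is at most $\kappa(r)$. For $s\ge\kappa(r)/\mu=\mu^3/d^8$ we have $\kappa(s)^2/s\ge d^{8/3}s^{1/3}\ge\mu$, so this choice is valid too.

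The table lists the resulting bound on $n$. Its last two columns solve $n=\mu r^2\sqrt{\kappa(r)}$ for $r$, with $d=n^{x}$.
\begin{center}
\begin{tabular}{lllll}
\toprule
Range of $r$ & $\mu$ & $\mu r^2\sqrt{\kappa(r)}$ & Range of $x$ & $\log_nr$\\
\midrule
$1\le r\le d^{3/2}$ & $\kappa(r)$ & $d^3r^3$ & $[2/15,\,1/3]$ & $1/3-x$\\
$d^{3/2}\le r\le d^{5/2}$ & $\kappa(r)$ & $d^{9/2}r^2$ & $[2/19,\,2/15]$ & $1/2-9x/4$\\
$d^{5/2}\le r\le d^{13/4}$ & $\kappa(r)$ & $d^2r^3$ & $[4/47,\,2/19]$ & $1/3-2x/3$\\
$d^{13/4}\le r\le d^7$ & $d^{7/2}$ & $d^{25/6}r^{7/3}$ & $[2/41,\,4/47]$ & $3/7-25x/14$\\
$r\ge d^7$ & $d^2\kappa(r)^{1/4}$ & $d^3r^{5/2}$ & $x\le2/41$ & $2/5-6x/5$\\
\bottomrule
\end{tabular}
\end{center}
The last column is $\rho(x)$, extended linearly to $x<0$.

Theorem~\ref{thm:master} gives $O_\eps(n+\max\{d,\sqrt d\}K^cn)$ edges for an absolute constant $c\ge1$. Take $x=\delta-2c\eps$, with $\eps$ so small that $x\ge0$ whenever $\delta>0$. Then the size is $O_\eps(n^{1+\delta})$, also for $\delta=0$. Since $\rho$ is Lipschitz, the error is $O_\eps(n^{\rho(\delta)+O(\eps)})$. Rescale $\eps$. The inequality $\rho(\delta)\le\frac25(1-3\delta)$ holds at the six points that define $\rho$, and hence everywhere.
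\end{proof}

\section{Conclusions}

We determined the lightness of spanners with stretch between $3$ and $4$, and improved the additive error of spanners at every size from linear up to $n^{4/3}$. The following questions remain open.
\begin{enumerate}
\item Is Theorem~\ref{thm:light}(1) tight for fixed $k\ge3$? Our lower bound would extend given a bipartite graph of girth $2k+2$ with $\Omega(n^{1+1/k})$ edges, whose sides split into groups of size about $n^{1/k^2}$ that contract to a simple graph of girth $2k$. We do not know such a graph even for $k=3$.
\item Is additive error $n^{1/3-\delta+\eps}$ achievable for all $\delta$, and in particular at linear size?
\item Distance preservers enter our proof only through Lemma~\ref{lem:exact}. Can other preserver bounds (see \cite{CCTY} for recent work) increase the function $\kappa$?
\end{enumerate}

\end{document}
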